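\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}} \def\FF{{\mathbb F}} \def\SS{{\mathfrak S}}
\def\H{\mathcal{H}} \def\P{\mathcal{P}} \def\C{\mathcal{C}}
\def\IJS{\mathcal{P}_{I,J}^S} \def\pib{\overline{\pi}}
\def\bP{\mathbf{P}} \def\bs{{\mathbf s}} \def\bh{{\mathbf h}} \def\bx{{\mathbf x}}
\def\QSym{\mathrm{QSym}} \def\NSym{\mathbf{NSym}}
\def\Hom{\operatorname{Hom}} \def\qand{\quad\text{and}\quad}

\begin{document}

\title[Triangularity and representations of 0-Hecke algebras]{A triangularity approach to the projective modules of 0-Hecke algebras}
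\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang described projective modules of 0-Hecke algebras of type A, B, and D by ribbon tableaux and related them to quasisymmetric and noncommutative symmetric functions. His results rest on a theorem that decomposes certain cyclic left ideals in the 0-Hecke algebra of a finite Coxeter system. We give a short self-contained proof of this theorem. The decomposition is simply right multiplication by the generator of the ideal, and this map is bijective because it is triangular with respect to length. Norton's decomposition, which earlier proofs take as input, is the case in which the generator is $1$. We then derive the tableau models and the characteristic maps in all three types at once.
\end{abstract}

\maketitle

\section{Introduction}

Representations of symmetric groups can be built from Young tableaux, and the Frobenius characteristic translates their induction and restriction into operations on symmetric functions. Both facts have counterparts for 0-Hecke algebras. Norton~\cite{Norton} classified the simple and the projective indecomposable modules of the 0-Hecke algebra $\H$ of a finite Coxeter system $(W,S)$. In type A, work of Krob and Thibon~\cite{KrobThibon} and of Bergeron and Li~\cite{BergeronLi} identifies the two resulting Grothendieck groups with the dual Hopf algebras $\QSym$ and $\NSym$.

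Huang~\cite{Huang} modelled the projective modules by standard tableaux of possibly disconnected ribbon shape in type A, B, and D, and extended the correspondence to type B and D. The theorem behind these results, \cite[Theorem~3.2]{Huang}, concerns the left ideal $\IJS=\H g$ generated by $g=\pib_{w_0(I)}\pi_{w_0(J\setminus I)}$, where $I\subseteq J\subseteq S$. It gives a basis of this ideal and asserts that
\begin{equation}\label{eq:main}
\P_I^J\uparrow\,_{\H_J}^{\H}\ \cong\ \IJS\ \cong\ \bigoplus_{K\cap J=I}\P_K^S ,
\end{equation}
where the $\P_K^S$ are Norton's projective indecomposable modules.

The proof in \cite{Huang} obtains the first isomorphism by comparing descents across a parabolic coset factorization. For the second, it constructs a filtration of $\IJS$, identifies the layers, and splits the filtration by Norton's theorem. Bardwell and Searles~\cite[\S2]{BardwellSearles} use the same filtration. In type A, Almousa and Lu~\cite{AlmousaLu} start from Huang's description of the projective modules and arrange them in split exact sequences by gluing tableaux. One can also count the summands of the induced module by Frobenius reciprocity. All of these routes first need Norton's theorem.

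We show that the general case costs no more than Norton's decomposition of $\H$ itself. The second isomorphism in \eqref{eq:main}, read from right to left, is
\[ (x_K)\longmapsto \sum_K x_K\,g . \]
This is visibly a module map, and it is bijective because the images of the basis vectors have distinct shortest terms. Taking $g=1$ gives Norton's decomposition, which in turn gives the first isomorphism in one line. The whole proof consists of Lemma~\ref{lem:key} and two applications of it. It involves no cosets, no splitting of filtrations, and no prior knowledge of the simple or projective modules.

Triangularity of the product in $\H$ is an old tool. It underlies Norton's work, and Denton, Hivert, Schilling, and Thi\'ery~\cite{DHST} developed it for all $\mathcal J$-trivial monoids. In particular, our first application of Lemma~\ref{lem:key}, which produces the basis, is essentially the argument of Norton and Huang. The second application, which produces the isomorphism above, is to our knowledge new. The definitions in Sections~\ref{sec:tab} and~\ref{sec:char} are Huang's, and the bookkeeping by the condition $K\cap J=I$ also appears in his later paper~\cite{HuangUniform}.

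Section~\ref{sec:pre} lists the textbook facts that we use. Section~\ref{sec:rep} proves \eqref{eq:main}, Norton's theorem, and the tableau theorems \cite[Theorems~3.3, 3.6, and 3.8]{Huang}. Section~\ref{sec:char} deduces the correspondence with quasisymmetric and noncommutative symmetric functions.

\section{Preliminaries}\label{sec:pre}

\subsection{Algebras and modules}
Algebras and their left modules are finite dimensional over an arbitrary field $\FF$. For a subalgebra $B\subseteq A$, induction is $N\uparrow\,_B^A:=A\otimes_BN$, and restriction is written $M\downarrow\,_B^A$. The \emph{top} of a module is its largest semisimple quotient. A module with simple top is indecomposable. By the Krull--Schmidt theorem, every projective indecomposable $A$-module occurs, up to isomorphism, in any decomposition of $A$ into indecomposable left ideals. The Grothendieck groups $G_0(A)$ and $K_0(A)$ are free abelian on the simple and on the projective indecomposable modules, respectively. See \cite[Chapter~I]{ASS} for background.

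\subsection{Coxeter groups and 0-Hecke algebras}
Let $(W,S)$ be a finite Coxeter system with length function $\ell$. Put $D(w):=\{s\in S:\ell(ws)<\ell(w)\}$, the set of letters with which a reduced word for $w$ can end. Prefixing $s$ to such reduced words shows that
\begin{equation}\label{eq:grow}
\ell(sw)>\ell(w)\quad\Longrightarrow\quad D(w)\subseteq D(sw).
\end{equation}
For $K\subseteq S$, write $K^c:=S\setminus K$ and let $w_0(K)$ be the longest element of the subgroup $W_K$ generated by $K$. Its reduced words use only letters of $K$, and any given $s\in K$ begins one of them and ends one of them \cite[\S\S2.3--2.4]{BB}. In particular $D(w_0(K))=K$.

The \emph{0-Hecke algebra} $\H=\H_W(0)$ is generated by idempotents $\pi_s$, $s\in S$, subject to the braid relations of $W$. The elements $\pib_s:=\pi_s-1$ satisfy the braid relations too, and $\pib_s\pi_s=0$. Multiplying along any reduced word for $w$ defines $\pi_w$ and $\pib_w$. The $\pib_w$ form a basis of $\H$, and
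\begin{equation}\label{eq:mult}
\pib_w\pib_s=\begin{cases}-\pib_w,&\ell(ws)<\ell(w),\\ \pib_{ws},&\ell(ws)>\ell(w),\end{cases}
\qquad\qquad
\pib_s\pib_w=\begin{cases}-\pib_w,&\ell(sw)<\ell(w),\\ \pib_{sw},&\ell(sw)>\ell(w);\end{cases}
\end{equation}
see \cite[Chapter~7]{Humphreys}. The subalgebra $\H_J$ generated by $\{\pi_s:s\in J\}$ is the 0-Hecke algebra of $(W_J,J)$.

For $K\subseteq S$, the defining relations show that there is an algebra map $\chi_K:\H\to\FF$ with $\chi_K(\pi_s)=0$ for $s\in K$ and $\chi_K(\pi_s)=1$ for $s\notin K$. We denote the corresponding one-dimensional module by $\C_K^S$. Since the $\pi_s$ are idempotent, every one-dimensional module has this form.

\section{Representation theory of 0-Hecke algebras}\label{sec:rep}

\subsection{Arbitrary finite Coxeter systems}

Everything follows from one observation about shortest terms.

\begin{lemma}\label{lem:key}
Let $U\subseteq W$, and for each $w\in U$ let $h_w\in\H$ satisfy $\chi_{D(w)}(h_w)\neq0$. Then the elements $\pib_wh_w$, $w\in U$, are linearly independent.
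\end{lemma}

\begin{proof}
By \eqref{eq:mult}, the span $\H_{>k}$ of $\{\pib_u:\ell(u)>k\}$ is a two-sided ideal, and the congruence
\[ \pib_wh\equiv\chi_{D(w)}(h)\,\pib_w \pmod{\H_{>\ell(w)}} \]
holds when $h$ is a generator $\pib_s$. Hence it holds for all $h\in\H$. In a nontrivial combination $\sum c_w\pib_wh_w$, choose a shortest $w$ with $c_w\neq0$. The coefficient of $\pib_w$ in the combination is $c_w\chi_{D(w)}(h_w)\neq0$.
\end{proof}

For $I\subseteq J\subseteq S$, set
\[ g_{I,J}:=\pib_{w_0(I)}\pi_{w_0(J\setminus I)},\qquad \IJS:=\H g_{I,J},\qquad W_{I,J}:=\{w\in W:D(w)\cap J=I\}, \]
and abbreviate $\P_I^S:=\P_{I,S}^S$. The same definition for $(W_J,J)$ gives $\P_I^J=\H_Jg_{I,J}$. Evaluating $\chi_K$ letter by letter yields
\begin{equation}\label{eq:chi}
\chi_K(g_{I,J})=\begin{cases}\pm1,&K\cap J=I,\\0,&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
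Let $I\subseteq J\subseteq S$ and $g:=g_{I,J}$.

\noindent(i) The elements $v_w:=\pib_w\pi_{w_0(J\setminus I)}$, $w\in W_{I,J}$, form a basis of $\IJS$, and
\begin{equation}\label{eq:action}
\pib_sv_w=\begin{cases}
-v_w,&\ell(sw)<\ell(w),\\
0,&\ell(sw)>\ell(w),\ sw\notin W_{I,J},\\
v_{sw},&\ell(sw)>\ell(w),\ sw\in W_{I,J}.
\end{cases}
\end{equation}

\noindent(ii) The following map is an isomorphism of $\H$-modules:
\[ \Phi:\bigoplus_{K\cap J=I}\P_K^S\longrightarrow\IJS,\qquad (x_K)\longmapsto\sum_Kx_K\,g. \]

\noindent(iii) Multiplication is an isomorphism of $\H$-modules $\P_I^J\uparrow\,_{\H_J}^{\H}\to\IJS$.
\end{theorem}

\begin{proof}
(i) The span of $\{\pib_w:I\subseteq D(w)\}$ is a left ideal by \eqref{eq:grow} and \eqref{eq:mult}. It contains $\pib_{w_0(I)}$ and is generated by it, since $\pib_w\pib_{w_0(I)}=\pm\pib_w$ whenever $I\subseteq D(w)$. So $\IJS$ is spanned by the products $\pib_w\pi_{w_0(J\setminus I)}$ with $I\subseteq D(w)$. If $D(w)$ contains some $s\in J\setminus I$, the product has $\pib_s\pi_s=0$ in the middle and vanishes. The remaining products are the $v_w$. They are independent by Lemma~\ref{lem:key}, because $\chi_{D(w)}(\pi_{w_0(J\setminus I)})=1$ for $w\in W_{I,J}$. Formula \eqref{eq:action} now follows from \eqref{eq:grow}, \eqref{eq:mult}, and the vanishing just noted.

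(ii) The map $\Phi$ is $\H$-linear. By (i), applied to each summand, its domain has the basis $\pib_w\pi_{w_0(D(w)^c)}$, $w\in W_{I,J}$. In particular its domain and target have equal dimension. The images of these basis vectors are $\pib_wh_w$ with $h_w=\pi_{w_0(D(w)^c)}\,g$, and $\chi_{D(w)}(h_w)=\pm1$ by \eqref{eq:chi}. By Lemma~\ref{lem:key} they are independent, so $\Phi$ is bijective.

(iii) For $I=J=\emptyset$ we have $g=1$, and (ii) says that
\begin{equation}\label{eq:Norton}
\H=\bigoplus_{K\subseteq S}\P_K^S .
\end{equation}
Now let $I\subseteq J$ be arbitrary. By \eqref{eq:Norton} for $(W_J,J)$, the left ideal $\P_I^J=\H_Jg$ is a direct summand of $\H_J$. Hence $\H\otimes_{\H_J}\H_Jg\to\H\otimes_{\H_J}\H_J=\H$ is injective, and its image is $\H g$.
\end{proof}

This is all of \cite[Theorem~3.2]{Huang}. The basis there is stated without assuming $I\subseteq J$, but replacing $J$ by $I\cup J$ does not change $g_{I,J}$, and $W_{I,I\cup J}=\{w:I\subseteq D(w)\subseteq J^c\cup I\}$. It remains to see that the summands are indecomposable, which completes Norton's classification.

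\begin{corollary}[Norton~\cite{Norton}]\label{cor:Norton}
Up to isomorphism and without repetition, the $\C_K^S$ are the simple $\H$-modules and the $\P_K^S$ are the projective indecomposable ones. Moreover $\dim\Hom_\H(\P_K^S,\C_L^S)=\delta_{K,L}$, so the top of $\P_K^S$ is $\C_K^S$.
\end{corollary}

\begin{proof}
By \eqref{eq:mult}, each $\H_{>k-1}/\H_{>k}$ is a sum of one-dimensional left modules, so every simple module is some $\C_L^S$. By \eqref{eq:Norton}, $\P_K^S$ is projective and any homomorphism $\P_K^S\to\C_L^S$ extends to $\H$. Such a homomorphism is therefore a multiple of the restriction of $\chi_L$, which by \eqref{eq:chi} is nonzero exactly when $L=K$. Thus $\P_K^S$ has top $\C_K^S$ and is indecomposable. The list is complete by \eqref{eq:Norton}.
\end{proof}

\begin{example}
Let $W=\SS_3$ and $I=J=\{s_1\}$, so that $g=\pib_1$. The ideal $\H\pib_1$ has basis $v_{213}=\pib_1$, $v_{312}=\pib_2\pib_1$, $v_{321}=\pib_1\pib_2\pib_1$. It does not contain the generator $\pib_1\pi_2=\pib_1+\pib_1\pib_2$ of $\P_{\{s_1\}}^S$. Right multiplication by $g$ repairs this:
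\[ \pib_1\pi_2\mapsto-v_{213}+v_{321},\qquad \pib_2\pib_1\pi_2\mapsto-v_{312}-v_{321},\qquad \pib_1\pib_2\pib_1\mapsto-v_{321}. \]
The first two images span a copy of $\P_{\{s_1\}}^S$, and the third spans a complementary copy of $\P_{\{s_1,s_2\}}^S$.
\end{example}

\subsection{Type A, B, and D}\label{sec:tab}

Now let $W$ be the symmetric group $\SS_n$ (type A), the group of signed permutations of $\{1,\ldots,n\}$ (type B), or its subgroup of elements with an even number of negative entries (type D, with $n\ge2$). For $1\le i<n$ the generator $s_i$ exchanges $i$ and $i+1$. There is one more generator, $s_0=\bar12\cdots n$ in type B and $s_0=\bar2\bar13\cdots n$ in type D, where a bar denotes a minus sign. We identify $s_i$ with $i$.

For a word $a=a_1\cdots a_n\in\ZZ^n$, put $a_0:=0$ in type B and $a_0:=-a_2$ in type D, and define
\[ D(a):=\{i\in S:a_i>a_{i+1}\}. \]
For the word $w(1)\cdots w(n)$ of an element $w\in W$, this agrees with $D(w)$ \cite[\S\S1.5, 8.1, 8.2]{BB}.

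A \emph{shape} $\alpha$ is a chain of boxes numbered $1,\ldots,n$, preceded by a box numbered $0$ in type B and D. For each $i\in S$, box $i+1$ lies directly above box $i$, or directly to its right, or strictly to its northeast. In the last case it begins a new connected component. These are the generalized ribbons and generalized pseudo-ribbons of \cite{Huang}. Let $I$ be the set of steps $i$ of the first kind, and $J$ the set of steps of the first two kinds. Then shapes correspond bijectively to pairs $I\subseteq J\subseteq S$, and the connected shapes are those with $J=S$.

Write $\alpha=\alpha^1\oplus\cdots\oplus\alpha^k$ for the decomposition into components, and let $n_r$ be the number of boxes of $\alpha^r$ other than box $0$. We regard $\alpha^2,\ldots,\alpha^k$ as shapes of type A. Let $[\alpha]$ be the set of connected shapes obtained by closing each gap of $\alpha$ either vertically or horizontally. They correspond to the pairs $(K,S)$ with $K\cap J=I$.

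A word $a\in\ZZ^n$ gives a filling of $\alpha$ with $a_i$ in box $i$, of which $a$ is the \emph{reading word}. The filling is \emph{semistandard} if rows increase weakly to the right and columns increase strictly downward, box $0$ included. This says precisely that
\begin{equation}\label{eq:dict}
D(a)\cap J=I .
\end{equation}
A semistandard tableau $\tau$ is \emph{standard} if its reading word $w(\tau)$ belongs to $W$. The \emph{descents} of $\tau$ are the elements of $D(w(\tau)^{-1})$, and $s_i(\tau)$ is the filling with reading word $s_iw(\tau)$. On the vector space $\bP_\alpha$ with basis the standard tableaux of shape $\alpha$, define
\begin{equation}\label{eq:tab}
\pib_i(\tau):=\begin{cases}
-\tau,&\text{if $i$ is a descent of $\tau$,}\\
0,&\text{if $i$ is not a descent and $s_i(\tau)$ is not standard,}\\
s_i(\tau),&\text{if $i$ is not a descent and $s_i(\tau)$ is standard.}
\end{cases}
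\end{equation}

\begin{theorem}\label{thm:tab}
In each of the types A, B, and D, the rule \eqref{eq:tab} makes $\bP_\alpha$ an $\H$-module, and
\[ \bP_\alpha\cong\IJS\cong\bigoplus_{\beta\in[\alpha]}\bP_\beta . \]
In particular, the connected shapes give the projective indecomposable modules. Moreover, provided that $n_1\ge2$ in type D,
\[ \bP_\alpha\cong\left(\bP_{\alpha^1}\otimes\cdots\otimes\bP_{\alpha^k}\right)\uparrow\,_{\H_J}^{\H}. \]
\end{theorem}

\begin{proof}
By \eqref{eq:dict}, the map $\tau\mapsto v_{w(\tau)}$ is a bijection onto the basis of Theorem~\ref{thm:main}(i), and it turns \eqref{eq:tab} into \eqref{eq:action}. This gives the module structure and the first isomorphism. The second is Theorem~\ref{thm:main}(ii).

For the last, let $J_r\subseteq J$ consist of the steps inside $\alpha^r$. Generators from different sets $J_r$ commute, and $\H_{J_r}$ is the 0-Hecke algebra acting on $\bP_{\alpha^r}$. Therefore $\H_J=\bigotimes_r\H_{J_r}$ and $g_{I,J}=\bigotimes_rg_{I\cap J_r,J_r}$, so $\P_I^J\cong\bigotimes_r\bP_{\alpha^r}$. Now apply Theorem~\ref{thm:main}(iii).
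\end{proof}

The case $I=\emptyset$, in which every component is a row, is the analogue of Young's rule in \cite[Corollaries~3.5, 3.7, and 3.9]{Huang}.

\begin{remark}\label{rem:rows}
In \cite{Huang} the descents of $\tau$ are described through rows, and the two descriptions agree. Indeed, $w(\tau)^{-1}(c)=\pm p$ when $\pm c$ occupies box $p\ge1$, and a larger entry is read before a smaller one exactly when it lies in a lower row. So $i\ge1$ is a descent exactly when $i$ lies higher than $i+1$, or $-i$ lies lower than $-(i+1)$, or both $i$ and $-(i+1)$ occur. In type B, $0$ is a descent when $-1$ occurs. In type D, it is a descent when the entries of absolute value $1$ and $2$ are both negative, or when just one is negative and it lies higher than the other.

In type A, if $i$ and $i+1$ share a row then they are adjacent, so $s_i(\tau)$ is not standard. If $i$ lies lower than $i+1$ then they are not adjacent, so $s_i(\tau)$ is standard. Hence $\pib_i(\tau)$ equals $-\tau$, $0$, or $s_i(\tau)$ according as the row of $i$ is higher than, equal to, or lower than the row of $i+1$.
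\end{remark}

\section{Quasisymmetric and noncommutative symmetric functions}\label{sec:char}

\subsection{The characteristic maps}
Fix a type $T\in\{A,B,D\}$, and write $\H_n^T$ and $S_n^T$ for the algebra and the generating set of Section~\ref{sec:tab}. Degrees are at least $0$ in type A and B, and at least $2$ in type D. We omit the superscript in type A, and write $\P_K$ and $\C_K$ for the modules attached to $K\subseteq S_n^T$, the degree $n$ being understood. In noncommuting variables $\bx_i$ and commuting variables $x_i$, $i\in\ZZ$, define
\[ \bs_K^T:=\sum_{\substack{a\in\ZZ^n\\ D(a)=K}}\bx_{a_1}\cdots\bx_{a_n}\qand
F_K^T:=\sum_{\substack{a_0\le a_1\le\cdots\le a_n\\ i\in K\,\Rightarrow\,a_i<a_{i+1}}}x_{a_1}\cdots x_{a_n}. \]
Here $a_0$ is as before in type B and D, and $a_0:=1$ in type A. The $\ZZ$-spans of these series over all degrees are $\NSym^T$ and $\QSym^T$. In type B they go back to Chow~\cite{Chow}.

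The map $\Delta$ on $\QSym^T$ is defined by extending the alphabet with variables $y_1<y_2<\cdots$ larger than every $x_i$, and treating the $x$'s and the $y$'s as two tensor factors. In type D, terms of degree less than $2$ in the $x$'s are omitted.

Let $G_0^T:=\bigoplus_nG_0(\H_n^T)$ and $K_0^T:=\bigoplus_nK_0(\H_n^T)$. They are paired degree by degree through $\dim\Hom$. For $m\le n$ we have $\H_m^T\otimes\H_{n-m}=\H_J\subseteq\H_n^T$ with $J=S_n^T\setminus\{m\}$. Induction from these subalgebras defines a map $K_0^T\otimes K_0^A\to K_0^T$. Restriction to them, summed over $m$, defines a map $G_0^T\to G_0^T\otimes G_0^A$. For $T=B,D$ the next result is \cite[Propositions~4.7 and 4.10]{Huang}.

\begin{theorem}\label{thm:char}
The maps
\[ \mathbf{ch}^T:K_0^T\to\NSym^T,\quad\P_K\mapsto\bs_K^T,\qquad\text{and}\qquad\mathrm{Ch}^T:G_0^T\to\QSym^T,\quad\C_K\mapsto F_K^T, \]
are bijective. Together with $\mathbf{ch}^A$ and $\mathrm{Ch}^A$, they identify the graded right $K_0^A$-module $K_0^T$ with the $\NSym$-module $\NSym^T$, and the graded right $G_0^A$-comodule $G_0^T$ with the $\QSym$-comodule $\QSym^T$. This module and this comodule are dual to each other.
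\end{theorem}

\begin{proof}
The $\bs_K^T$ have disjoint supports, and the word $w_0(K)$ occurs in $\bs_K^T$, so they are independent. Next, $F_K^T=\sum_{L\supseteq K}M_L$, where $M_L$ collects the sequences whose strict inequalities at positions in $S_n^T$ occur exactly at $L$. The $M_L$ have disjoint supports and are nonzero. This is clear in type A and B. In type D, begin the sequence with $(0,0)$, $(1,1)$, $(-1,1)$, or $(0,1)$ according as $L\cap\{0,1\}$ is $\emptyset$, $\{0\}$, $\{1\}$, or $\{0,1\}$. So the $F_K^T$ are independent, and both maps are bijective by Corollary~\ref{cor:Norton}.

Given $m\le n$ and $K\subseteq S_n^T$, let $K':=K\cap S_m^T$ and $K'':=\{i\ge1:m+i\in K\}$ be the two pieces of $K\cap J$. For $L\subseteq S_m^T$ and $N\subseteq S_{n-m}^A$ we have
\begin{align}
(\P_L\otimes\P_N)\uparrow\ &\cong\bigoplus_{K'=L,\ K''=N}\P_K, &
\bs_L^T\,\bs_N&=\sum_{K'=L,\ K''=N}\bs_K^T,\label{eq:prod}\\
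\C_K\downarrow\ &\cong\ \C_{K'}\otimes\C_{K''}, &
\Delta F_K^T&=\sum_mF_{K'}^T\otimes F_{K''}.\label{eq:coprod}
\end{align}
The upper left formula is Theorem~\ref{thm:main}(ii) and (iii), and the lower left one is the definition of $\chi_K$. For the upper right one, cut a word after its $m$th letter. In type D the first piece determines $a_0$, because $m\ge2$. For the lower right one, cut a weakly increasing sequence where it passes from the $x$'s to the $y$'s. The inequality at that place is automatically strict.

By \eqref{eq:prod}, $\mathbf{ch}^T$ carries induction to multiplication of series, which is associative. By \eqref{eq:coprod}, $\mathrm{Ch}^T$ carries restriction to $\Delta$. Finally, $\{\P_K\}$ and $\{\C_K\}$ are dual bases by Corollary~\ref{cor:Norton}, and in these bases the two formulas on the left have the same structure constants. So restriction is dual to induction, and in particular it is coassociative.
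\end{proof}

For any shape $\alpha$, Theorem~\ref{thm:tab} and \eqref{eq:dict} show that $\bs_\alpha^T:=\mathbf{ch}^T(\bP_\alpha)$ is the generating function of the semistandard tableaux of shape $\alpha$.

\subsection{The coproduct in type A}
For completeness we include \cite[Theorem~4.3 and Proposition~4.5]{Huang}, which show that $\mathbf{ch}^A$ also preserves coproducts. Neither argument below is new. The first is the doubling of the alphabet from \cite{NCSF}, also mentioned in \cite[Remark~4.4]{Huang}, and the second is Huang's.

The algebra $\NSym$ is freely generated by the series $\bh_k$ of the one-row shapes, and its coproduct is the algebra map with $\Delta\bh_k=\sum_i\bh_i\otimes\bh_{k-i}$ \cite{NCSF}. Write $\alpha=\beta\sqcup\gamma$ if $\beta$ is a set of boxes closed under moving left or up to an adjacent box of $\alpha$, and $\gamma$ is its complement. Both $\beta$ and $\gamma$ are again shapes.

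\begin{proposition}
For every shape $\alpha$ of type A with $n$ boxes, and $0\le m\le n$,
\[ \Delta\bs_\alpha=\sum_{\alpha=\beta\sqcup\gamma}\bs_\beta\otimes\bs_\gamma\qand
\bP_\alpha\downarrow\,_{\H_m\otimes\H_{n-m}}^{\H_n}\ \cong\bigoplus_{\alpha=\beta\sqcup\gamma,\ |\beta|=m}\bP_\beta\otimes\bP_\gamma . \]
\end{proposition}

\begin{proof}
Take two copies of the alphabet, with every letter of the first smaller than every letter of the second. Define $\delta(\bs_K)$ by forming the sum $\bs_K$ over this ordered alphabet and sending the two copies of $\bx_i$ to $\bx_i\otimes1$ and $1\otimes\bx_i$. The product rule in \eqref{eq:prod} holds over any ordered alphabet, so the linear map $\delta$ is multiplicative. A semistandard tableau over the doubled alphabet amounts to a choice of $\alpha=\beta\sqcup\gamma$ and of semistandard tableaux of shapes $\beta$ and $\gamma$. Hence $\delta\bs_\alpha=\sum\bs_\beta\otimes\bs_\gamma$. In particular $\delta\bh_k=\Delta\bh_k$, so $\delta=\Delta$.

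Likewise, separate a standard tableau into its entries at most $m$ and its remaining entries, and subtract $m$ from the latter. This is a bijection between the bases of the two modules. By Remark~\ref{rem:rows} it commutes with $\pib_i$ for every $i\neq m$.
\end{proof}

\end{document}
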